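# Exact correspondence between Myrzakulov $F(R,Q)$ gravity and entropic cosmology at the background and perturbation levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myrzakulov $F(R,Q)$ gravity is known to reproduce the background of Tsallis cosmology, but the perturbations of the two scenarios were reported to differ. We show that the correspondence can be made exact at linear order. For every increasing horizon entropy and any cosmological constant, we construct a covariant connection for which the linear $F(R,Q)$ model reproduces the entropic expansion, the growth of dust perturbations and both metric potentials at every wavenumber. Gravitational waves are luminal. The only additional scalar mode is a wave that matter does not source, and it can be made stable for convex entropies, or removed at linear order. We then determine the connection from its own field equations. In that case a stable, ever-expanding realization exists only for Tsallis entropy with $1<\delta<2$, $\delta\neq5/4$, up to a constant shift of $H^2$, and we give the corresponding $F(R,Q)$ in closed form.

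## 1 Introduction

The $\Lambda$CDM paradigm describes both the expansion of the universe and the formation of its structure. Nevertheless, the cosmological constant problem [1] and the observational tensions [2] motivate alternatives, in which one either adds new matter sectors or changes gravity itself [3].

Gravity can be changed through its geometry, using curvature, torsion or nonmetricity. Myrzakulov $F(R,Q)$ gravity [4] combines the first and the last by means of a general torsion-free connection. This connection is either prescribed, as in most cosmological applications, or varied as an independent field [5].

A different route applies the first law of thermodynamics to the apparent horizon [6,7]. Replacing the area law by Tsallis entropy [8], or by another generalized entropy, modifies the Friedmann equations [9,10]. No action is supplied in this way, so perturbations are treated through spherical collapse [11]. Lue, Scoccimarro and Starkman [12] obtained the resulting growth equation and metric potentials for any modified Friedmann equation, assuming Birkhoff's law and without an underlying theory.

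Several works seek the missing action. Lymperis, Nugmanova and Sergazina [13] matched the linear $F(R,Q)$ model to the Tsallis background, and inferred from a mini-superspace estimate that growth and lensing distinguish the two. Nojiri and Odintsov [14] matched the background of a general entropy with $F(T)$ and $F(Q)$ gravity, while $f(R)$ and scalar-tensor Lagrangians were reconstructed from the Wald entropy in [15,16]. Non-polynomial quasi-topological gravities yield general Friedmann equations and control the spherical sector [17,18], but the densities of [17] have denominators that vanish on conformally flat metrics. In Palatini $f(R)$ gravity, the prescription of [12] was compared with the linearized field equations at long wavelengths in [19]. To our knowledge, no action regular around the cosmological background has been shown to reproduce the entropic growth and potentials on all scales with luminal gravitational waves.

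In this paper we construct such an action for an arbitrary entropy, using the same $F(R,Q)$ as in [13]. We also classify the entropies for which the correspondence survives when the connection is dynamical. The idea of tuning a scalar-tensor theory to given linear perturbations was applied to $\Lambda$CDM by Lombriser and Taylor [20].

In Section 2 we derive the equations of $F(R,Q)$ cosmology for both treatments of the connection, and in Section 3 we present entropic cosmology. Section 4 establishes the correspondence and the classification, and Section 5 contains our conclusions. We set $8\pi G=1$. Dots denote $d/dt$ and primes $d/d\ln a$.

## 2 Myrzakulov $F(R,Q)$ cosmology

We write the connection as $\Gamma^\sigma{}_{\mu\nu}=\hat\Gamma^\sigma{}_{\mu\nu}+L^\sigma{}_{\mu\nu}$, where hats mark Levi-Civita quantities and the disformation is symmetric in $\mu\nu$. Its traces are $L_\mu=L^\sigma{}_{\sigma\mu}$ and $\tilde L^\sigma=g^{\mu\nu}L^\sigma{}_{\mu\nu}$. The nonmetricity and curvature scalars are

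$$Q=L_\mu\tilde L^\mu-g^{\mu\nu}L^\alpha{}_{\mu\beta}L^\beta{}_{\nu\alpha},\qquad R=\hat R+\hat\nabla_\sigma(\tilde L^\sigma-L^\sigma)+Q. \tag{2.1}$$

The action is $\int d^4x\sqrt{-g}\,[F(R,Q)/2+\mathcal L_m]$, with matter coupled only to the metric.

Both treatments of the connection will lead to the same class of Lagrangians. Let $\tau$ be a scalar with timelike gradient, and set $N=(-\partial_\mu\tau\partial^\mu\tau)^{-1/2}$ and $n_\mu=-N\partial_\mu\tau$. Its level surfaces have metric $h_{\mu\nu}$, extrinsic curvature $K_{\mu\nu}$ and scalar curvature $\mathcal R$. The Gauss–Codazzi relation reads

$$\hat R=\mathcal G+2\hat\nabla_\mu(Kn^\mu-n^\nu\hat\nabla_\nu n^\mu),\qquad \mathcal G\equiv K_{\mu\nu}K^{\mu\nu}-K^2+\mathcal R. \tag{2.2}$$

The class in question is

$$\mathcal L=\tfrac12\varphi(\tau)\,\mathcal G+B(\tau,N)K+C(\tau,N). \tag{2.3}$$

These are Horndeski Lagrangians, and their field equations are of second order [21].

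### 2.1 Prescribed connection

As in [13], take $F=R+\lambda Q+\tilde\Lambda$, with $\lambda\neq-1$. For $L^\sigma{}_{\mu\nu}=n^\sigma(\ell h_{\mu\nu}+\ell_2n_\mu n_\nu)$, equation (2.1) gives $Q=3\ell\ell_2$. We fix a constant $\ell\ne0$ and choose

$$L^\sigma{}_{\mu\nu}=n^\sigma\left[\ell\,h_{\mu\nu}+\frac{2\mathcal L-\mathcal G-\tilde\Lambda}{3(1+\lambda)\ell}\,n_\mu n_\nu\right]. \tag{2.4}$$

Then $F/2=\mathcal L$ up to a divergence, and the fields to be varied are $g_{\mu\nu}$ and $\tau$.

Equation (2.4) is the covariant counterpart of choosing the connection functions $u,w$ of [13]. Those are specified only on homogeneous metrics, and therefore cannot fix the perturbations. Any $\mathcal L$ can be encoded in this way, so the real task is to find $\varphi$, $B$ and $C$.

### 2.2 Dynamical connection

Now let the connection be varied, and eliminate it as in Palatini theories [22]. Define $\varphi=F_R$ and $\chi=F_R+F_Q$. Suppose that $\chi\ne0$ and that the Hessian of $F$ is invertible. The Legendre transform $V(\varphi,\chi)=\varphi(R-Q)+\chi Q-F$ obeys

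$$V_\chi=Q,\qquad V_{\chi\chi}=\frac{F_{RR}}{F_{RR}F_{QQ}-F_{RQ}^2}. \tag{2.5}$$

By (2.1), $F$ is equivalent to $\varphi\hat R+\chi Q-(\tilde L^\sigma-L^\sigma)\partial_\sigma\varphi-V$. Varying the disformation gives

$$\chi\left[\delta^{(\mu}_\sigma\tilde L^{\nu)}+g^{\mu\nu}L_\sigma-L^{\mu\nu}{}_\sigma-L^{\nu\mu}{}_\sigma\right]=g^{\mu\nu}\partial_\sigma\varphi-\delta^{(\mu}_\sigma\partial^{\nu)}\varphi. \tag{2.6}$$

Substitution shows that this is solved by

$$L^\sigma{}_{\mu\nu}=\frac{1}{2\chi}\left(\delta^\sigma_\mu\partial_\nu\varphi+\delta^\sigma_\nu\partial_\mu\varphi-g_{\mu\nu}\partial^\sigma\varphi\right). \tag{2.7}$$

The solution is unique. The two traces of the homogeneous equation give $\tilde L_\sigma=-2L_\sigma$ and $\tilde L_\sigma=0$. What remains makes $L_{\mu\nu\sigma}$ antisymmetric in its first two indices, and since it is symmetric in the last two, it vanishes. Equation (2.6) also holds for the linear model, with $\varphi=1$ and $\chi=1+\lambda$. That model therefore reduces to general relativity when its connection is varied.

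With $X=-\frac12\partial_\mu\varphi\partial^\mu\varphi$, inserting (2.7) gives

$$\tfrac12F\simeq\tfrac12\varphi\hat R+P,\qquad P=-\frac{3X}{2\chi}-\frac V2, \tag{2.8}$$

where $\simeq$ means equality up to a divergence. The $\chi$ equation is $3X/\chi^2=V_\chi$. We call $F$ *regular* if, in addition to the conditions above, $\chi V_{\chi\chi}+2Q\neq0$. Then $\chi$ can be eliminated, and $P(\varphi,X)$ satisfies

$$P_X=-\frac{3}{2\chi},\qquad 2XP_{XX}=\frac{3Q}{\chi(\chi V_{\chi\chi}+2Q)}. \tag{2.9}$$

In terms of the metric $\varphi g_{\mu\nu}$ this is k-essence [23]. It is *stable*, meaning free of ghost and gradient instabilities, when

$$\varphi>0,\qquad E\equiv P_X+\frac{3}{2\varphi}>0,\qquad E+2XP_{XX}>0. \tag{2.10}$$

If $\dot\varphi\neq0$ we may write $\varphi=\varphi(\tau)$. By (2.2), the theory then has the form (2.3), with $B=-\varphi_\tau/N$ and $C=P$.

### 2.3 Cosmological equations

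We work in the gauge $\tau=t$. Varying the lapse, the shift and the traceless part of $h_{ij}$ in (2.3) gives

$$\tfrac12\varphi(\mathcal R+K^2-K_{ij}K^{ij})+NB_NK+(NC)_N=T_{\mu\nu}n^\mu n^\nu,$$

$$\varphi D_j(K^j{}_i-K\delta^j_i)+D_iB=T_{\mu i}n^\mu, \tag{2.11}$$

$$\mathsterling_n(\varphi\sigma^i{}_j)+\varphi K\sigma^i{}_j=\left[\varphi\left(N^{-1}D^iD_jN-\mathcal R^i{}_j\right)+T^i{}_j\right]^{\rm TF}.$$

Here $\sigma_{ij}$ is the traceless part of $K_{ij}$, and $\mathsterling_n$ is the Lie derivative along $n^\mu$. The terms $B$ and $C$ are absent from the last equation because they involve $h_{ij}$ only through its determinant. The $\tau$ equation follows from the metric and matter equations by diffeomorphism invariance.

On a flat Friedmann–Robertson–Walker (FRW) background with $N=1$, the lapse and scale-factor equations are

$$3\varphi H^2+3HB_N+C+C_N=\rho,\qquad \varphi(2\dot H+3H^2)+2H\dot\varphi-\dot B+C=-p. \tag{2.12}$$

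We perturb it as $N=1+\delta N$, $N_i=\partial_i\psi$, $h_{ij}=a^2e^{2\zeta}\delta_{ij}$. Matter is a perfect fluid with $u_i=\partial_iv$. For a mode of wavenumber $k\ne0$ we set $q=k^2/a^2$, so that $\delta\mathcal R=4q\zeta$ and $\delta K=3\dot\zeta-3H\delta N+q\psi$. Besides $\varphi$, only the background quantities

$$r=\frac{\varphi'}{\varphi},\qquad x=1+\frac{B_N}{2\varphi H},\qquad \gamma=3H(NB_N)_N+(NC)_{NN} \tag{2.13}$$

enter the linearization of (2.11):

$$2\varphi\left[q\zeta+xH(3\dot\zeta-3H\delta N+q\psi)\right]+\gamma\,\delta N=\delta\rho, \tag{2.14}$$

$$2\varphi(\dot\zeta-xH\delta N)=(\rho+p)v, \tag{2.15}$$

$$\delta N+\zeta+\dot\psi+(1+r)H\psi=0. \tag{2.16}$$

For $k\neq0$, the trace of the spatial equations follows from these and from momentum conservation. Tensor modes obey $\ddot h+(3+r)H\dot h+qh=0$, so they are luminal.

The part of the quadratic Lagrangian that is bilinear in $\dot\zeta$ and $\delta N$ is $a^3[-3\varphi\dot\zeta^2+6\varphi xH\dot\zeta\delta N+(\gamma/2-3\varphi xH^2)\delta N^2]$. Using (2.15), the coefficient of $a^3\dot\zeta^2$ becomes

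$$\mathcal K=3\varphi\left(1-\frac1x\right)+\frac{\gamma}{2x^2H^2}. \tag{2.17}$$

For matter with $\rho+p>0$, ghosts are absent when $\varphi>0$ and $\mathcal K>0$ [24].

Finally, the Newtonian-gauge potentials and velocity, and the comoving density contrast, are

$$\Phi=\delta N+\dot\psi,\quad \Psi=-\zeta-H\psi,\quad v_N=v-\psi,\quad \rho\Delta=\delta\rho-3H(\rho+p)v. \tag{2.18}$$

It is useful to define

$$M\equiv\dot\Psi+H\Phi-\dot Hv_N=-\dot\zeta+H\delta N-\dot Hv. \tag{2.19}$$

The continuity and Euler equations combine into

$$\frac{d}{dt}(a^3\rho\Delta)=a^3(\rho+p)(qv_N+3M), \tag{2.20}$$

and for dust the Euler equation is $\dot v_N=-\Phi$.

## 3 Tsallis and general entropic cosmology

Let $S(A)$ be a smooth entropy with $dS/dA>0$, and define $\nu^{-1}=4G\,dS/dA$ at the horizon area $A=4\pi/H^2$. The first law and matter conservation give [7,9,14]

$$\dot H=-\tfrac12\nu(\rho+p),\qquad d\rho=3\nu^{-1}d(H^2), \tag{3.1}$$

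with the cosmological constant arising on integration. We consider expanding solutions with $\rho+p>0$, and introduce

$$\epsilon=-\frac{\dot H}{H^2}>0,\qquad \beta=-\frac{\nu'}{\nu}=2\epsilon\,\frac{A\,d^2S/dA^2}{dS/dA}. \tag{3.2}$$

Thus $\beta>0$ for strictly convex entropies with $d^2S/dA^2>0$.

For Tsallis entropy, $S\propto A^\delta$ with $0<\delta<2$, one has in the normalization of [13]

$$\nu^{-1}=\alpha\delta H^{2(1-\delta)},\qquad \frac{3\alpha\delta}{2-\delta}H^{2(2-\delta)}=\rho+\Lambda. \tag{3.3}$$

For dust we set $\Omega=\rho/(\rho+\Lambda)$, and find

$$\beta=m\Omega,\qquad \epsilon=\tfrac12(m+3)\Omega,\qquad \Omega'=-3\Omega(1-\Omega),\qquad m\equiv\frac{3(\delta-1)}{2-\delta}. \tag{3.4}$$

In the spherical-collapse treatment, an overdense dust sphere obeys the background relation between $\ddot a/a$ and $\rho$. From (3.1) we have $d(\ddot a/a)/d\rho=-(1+\beta)\nu/6$, and hence

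$$\ddot\Delta+2H\dot\Delta=\tfrac12(1+\beta)\nu\rho\,\Delta. \tag{3.5}$$

This is equation (4.6) of [12]. The Tsallis growth equation of [11], used in [13], is its approximation for $\Lambda\ll\rho$, which we do not make. The accompanying potentials, equations (5.7) and (5.8) of [12], are

$$q\Psi=-\tfrac12\nu\rho\Delta,\qquad \Phi=(1+\beta)\Psi. \tag{3.6}$$

We call *entropic perturbation* any solution of the matter equations that satisfies (3.6), and we use this definition for every perfect fluid. Inserting (3.6) into (2.20) gives $(q-3\dot H)M=0$, so $M=0$. For dust this implies $\dot\Delta=qv_N$, and (3.5) follows.

## 4 Correspondence between Myrzakulov $F(R,Q)$ gravity and entropic cosmology

We first treat the prescribed connection, at the background and then at the perturbation level. Afterwards we turn to the dynamical one.

### 4.1 Background evolution

Fix an entropy, a solution of (3.1) and a constant $x\ge1$. In (2.3) and (2.4) we choose

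$$\varphi=\frac1{x\nu},\qquad B=2(x-1)\varphi H\ln N,$$

$$C=\frac{2\varphi}{N}\left[(x-1)(3H^2+\dot H)-\beta H^2\right]-3(2x-1)\varphi H^2+\rho, \tag{4.1}$$

where $H$, $\nu$, $\beta$ and $\rho$ stand for the background functions evaluated at $t=\tau$.

At $N=1$, the first equation of (2.12) holds identically. The second becomes $2x\varphi\dot H=-(\rho+p)$, which is (3.1). The entropic background is therefore an exact solution. The constant $x$ agrees with its definition in (2.13), and the theory has the three properties

$$x=\text{const},\qquad x\varphi\nu=1,\qquad \gamma=0. \tag{4.2}$$

In particular $r=\beta$.

For $x=1$ the Lagrangian does not depend on the fluid used to construct it. Taking $\eta=H(\tau)$ as the scalar field, we obtain

$$\mathcal L=\tfrac12\varphi\,\mathcal G-2\eta\,n^\mu\partial_\mu\varphi-U,\qquad \varphi=\frac1{\nu(\eta)},\qquad U=3\varphi\eta^2-\rho(\eta), \tag{4.3}$$

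with $\rho(\eta)$ the integral of (3.1). Since $dU=3\eta^2d\varphi$, the $\eta$ equation on flat FRW is $\varphi_\eta(H-\eta)^2=0$. Wherever $d^2S/dA^2\neq0$ this forces $\eta=H$, and the lapse equation then sets the matter density equal to $\rho(H)$. Hence every flat FRW solution of (4.3), with any fluid, obeys the entropic Friedmann equation. This extends the background result of [13] to general entropies.

### 4.2 Perturbation evolution

The following derivation uses only (3.1) and (4.2). Put $e=1-1/x$, and recall that $\rho+p=-2\dot H/\nu$.

Equation (2.15) reads $\dot\zeta/x=H\delta N-\dot Hv$. By (2.19) this is

$$M=-e\dot\zeta. \tag{4.4}$$

Equation (2.14) becomes $q\zeta/x+qH\psi-3HM=\nu\rho\Delta/2$. Substituting $H\psi=-\Psi-\zeta$ here and in (2.16), we find

$$q\Psi+\tfrac12\nu\rho\Delta=-e\,(q\zeta-3H\dot\zeta),\qquad \Phi-(1+\beta)\Psi=\beta\zeta. \tag{4.5}$$

Thus all departures from (3.6) are carried by $\zeta$.

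To obtain its equation, we insert $\rho\Delta$ from (4.5) into (2.20). Since $a^3/\nu$ grows at the rate $(3+\beta)H$, the terms in $\dot H\dot\zeta$ cancel and leave

$$q\left[\dot\Psi+e\dot\zeta-\dot Hv_N+(1+\beta)H(\Psi+e\zeta)\right]=3eH\left[\ddot\zeta+(3+\beta)H\dot\zeta\right].$$

By (4.4), the first three terms on the left sum to $-H\Phi$. The second relation of (4.5) then removes the potentials, giving

$$3(x-1)\left[\ddot\zeta+(3+\beta)H\dot\zeta\right]+(1+\beta-x)\,q\,\zeta=0. \tag{4.6}$$

No matter variable appears in this equation.

If $\zeta$ and $\dot\zeta$ vanish initially, they vanish at all times, and (4.5) reduces to (3.6). For $x=1$, equation (4.6) gives $\beta\zeta=0$, so (3.6) holds for every solution. Conversely, any entropic perturbation solves (2.14)–(2.16) with $\zeta=0$ and $\psi=-\Psi/H$.

For dust, the growth is unaffected even when the wave is present. Equations (2.20) and (4.4) give $\dot\Delta=qv_N-3e\dot\zeta$. Combining this with (4.5) and $\dot H=-\nu\rho/2$, we obtain

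$$a^2(H\dot\Delta-\dot H\Delta)=k^2(Hv_N-\Psi-e\zeta). \tag{4.7}$$

By $\dot v_N=-\Phi$, the time derivative of the right-hand side is $-k^2(M+e\dot\zeta)=0$. Differentiating the left-hand side, and using $\ddot H+2H\dot H=\frac12(1+\beta)\nu\rho H$, yields exactly (3.5).

The kinetic coefficient (2.17) and the sound speed of the wave are

$$\mathcal K=3\varphi\left(1-\frac1x\right),\qquad c_s^2=\frac{1+\beta-x}{3(x-1)}. \tag{4.8}$$

We have therefore proved the following.

**Result 1.** *For every smooth increasing entropy and any cosmological constant, the model $F=R+\lambda Q+\tilde\Lambda$ with the connection (2.4), (4.1) has the entropic background as a solution, and its gravitational waves are luminal. At every wavenumber $k\ne0$:*

1. *For dust, every linear solution obeys the growth equation (3.5).*
2. *For any perfect fluid, the solutions with $\zeta=0$ are exactly the entropic perturbations, and $\zeta$ obeys the source-free equation (4.6).*
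3. *For $1<x<1+\beta$ the theory has no ghost or gradient instability. For $x=1$, and either sign of $\beta$, no additional scalar mode propagates and every solution is entropic.*

No sub-horizon or quasi-static approximation has been used. Hence $f\sigma_8$ coincides in the two scenarios, and so does the lensing potential whenever the wave is not excited.

For Tsallis cosmology with $\delta>1$ and $\Lambda>0$, the function $\beta=m\Omega$ is positive and decreasing. A sufficiently small $x-1>0$ therefore gives stability from the big bang up to any chosen time. The example of [13] has $\delta=1.1$, $\alpha=H_0=1$ and $\Omega_{m0}=0.31$, so that $\beta\approx0.085$ today. Any $1<x\le1.08$ is then stable throughout the past.

The member $x=1$ has a running Planck mass and no braiding, as in "Only Run" gravity [25]. It lacks a propagating scalar on FRW, as do extended cuscuton theories [26].

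### 4.3 Dynamical connection

We now ask which entropies remain possible when the connection obeys (2.6). Let $F$ be regular, and let it admit an entropic dust background with $\dot\varphi\ne0$. According to Section 2.2,

$$x=1+\frac r2,\qquad \gamma=-3H\dot\varphi+2X(P_X+2XP_{XX}). \tag{4.9}$$

For dust, the variables $u=\Psi/H$ and $v_N$ of an entropic perturbation obey the $k$-independent system

$$v_N'=-(1+\beta)u,\qquad u'=(\epsilon-1-\beta)u-\epsilon v_N. \tag{4.10}$$

We assume only that one non-zero solution of (4.10), for example the growing mode, solves the $F(R,Q)$ equations at two different wavenumbers. The zeros of $u$ are isolated, because a double zero would make the solution trivial. We may thus divide by $u$ and extend the results by continuity.

Set $s=\beta/r$. Equation (2.16) reads $\Phi-\Psi+rH\psi=0$, so

$$H\psi=-s\Psi,\qquad \zeta=(s-1)\Psi,\qquad v=v_N-su,\qquad \delta N=-\dot v.$$

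None of these depends on $k$. The coefficient of $q$ in (2.14) must therefore vanish separately, which gives $\varphi\nu[1+(x-1)s]=1$. This relation and its logarithmic derivative are

$$\frac1{\varphi\nu}=1+\frac\beta2,\qquad \beta'=-(2+\beta)\,r\,(1-s). \tag{4.11}$$

Next, $M=0$ means $\dot\zeta-H\delta N=-\dot Hv$. Equation (2.15) then becomes $\frac12rH\dot v=\dot Hv\,[1-1/(\varphi\nu)]$, that is, $v'=\epsilon sv$. Inserting $v=v_N-su$ and using (4.10), the terms in $v_N$ cancel and we obtain

$$(1-s)'=(1-s)(1+\beta+\epsilon s). \tag{4.12}$$

This already excludes Tsallis cosmology with $\Lambda\neq0$ and $\delta\ne1$, on any time interval. Indeed, (3.4) and (4.11) give $s=(2+m\Omega)/[5+(m-3)\Omega]$. Since $\Omega$ is not constant, (4.12) would be an identity between rational functions of $\Omega$. At $\Omega=0$, however, its left side is $0$ and its right side is $3/5$.

We return to a general entropy and impose stability. The difference of the two equations (2.12) is $-2\varphi\dot H=\rho+P_X\dot\varphi^2+\ddot\varphi-H\dot\varphi$. By (4.11) it takes the form

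$$\varphi Er^2=-r'+\tfrac12r^2+(1+\epsilon)r-\epsilon\beta. \tag{4.13}$$

Equations (4.11) and (4.12) give $sr'=\beta'-rs'=r(1-s)(\epsilon s-1)$. Multiplying (4.13) by $s$, we find

$$\beta\,\varphi E=1+\frac\beta2=\frac1{\varphi\nu}. \tag{4.14}$$

The conditions (2.10) thus require $\beta>0$. Consequently $s$ never vanishes, and

$$\beta'=\beta(2+\beta)\left(1-\frac1s\right). \tag{4.15}$$

Suppose that the expansion continues to $a\to\infty$. By (4.12), either $s\equiv1$ or $s$ never equals $1$. The second option leaves three cases.

- If $0<s<1$, then $(1-s)'\ge1-s$, so $s$ reaches zero at finite $a$.
- If $s>1$, then $s$ increases by (4.12), so $1-1/s$ has a positive lower bound. By (4.15), $\beta$ diverges at finite $a$.
- If $s<0$, then $1-1/s>1$, and $\beta$ again diverges at finite $a$.

Each case is a contradiction. Hence $s\equiv1$, and $\beta=r=m$ is a positive constant. Equation (4.14) gives $\varphi P_X=(1-m)/m$, so (2.9) requires $m\neq1$.

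Now $\nu\propto a^{-m}$, and $(H^2)'=-\nu\rho$ integrates to $H^2=H_\infty^2+\nu\rho/(m+3)$, with a constant $H_\infty^2\geq0$. Defining $\delta$ from $m$ as in (3.4), and a constant $\alpha>0$, we arrive at

$$\nu^{-1}=\alpha\delta\,(H^2-H_\infty^2)^{1-\delta},\qquad \frac{3\alpha\delta}{2-\delta}(H^2-H_\infty^2)^{2-\delta}=\rho, \tag{4.16}$$

where $1<\delta<2$ and $\delta\ne5/4$.

It remains to show that each of these cosmologies is realized. We take

$$F(R,Q)=f(Q)\,Z\left[1+\kappa\,\frac{QZ}{(Q-Q_\infty)^2}\right], \tag{4.17}$$

with

$$Z=R-\frac{2+m}{2(1-m)}\,Q-(m+2)(m+3)H_\infty^2,\qquad f=\frac{2\alpha\delta}{2+m}\left[\frac{3(Q-Q_\infty)}{2(1-m)^2}\right]^{1-\delta},$$

$$Q_\infty=\tfrac23(1-m)^2H_\infty^2,\qquad \kappa=-\frac{2m(1-m)}{(m+2)(m+3)^2}.$$

Consider the curve $Z=0$, $Q=\frac23(1-m)^2H^2$. On it $F=0$, and

$$\varphi=f=\frac{2}{(2+m)\nu},\qquad \chi=-\frac{3m\varphi}{2(1-m)},\qquad V=(m+2)(m+3)H_\infty^2\,\varphi.$$

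Since $\varphi\propto a^m$, we have $X=\frac12m^2H^2\varphi^2$, and the $\chi$ equation $3X/\chi^2=Q$ is satisfied. Moreover, $P_X=(1-m)/(m\varphi)$ and $P=XP_X-V/2$.

The first equation of (2.12) then reads $\frac12(m+2)(m+3)\varphi(H^2-H_\infty^2)=\rho$, which is (4.16). Equation (4.13) holds as well, with $\varphi E=(2+m)/(2m)$. The background is therefore an exact solution.

On the same curve, the Hessian determinant of $F$ is $-f_Q^2\neq0$, and $F_{RR}=2\kappa\varphi Q/(Q-Q_\infty)^2$. Using $\delta-1=m/(m+3)$, equations (2.5) and (2.9) give

$$V_{\chi\chi}=\frac{4(1-m)Q}{m(m+2)\varphi},\qquad 2XP_{XX}=\frac{m+2}{m\varphi}=2E.$$

Thus $F$ is regular and stable at all times. By (4.9), $x=1+m/2$ and $\gamma=0$, so all three properties (4.2) hold and Section 4.2 applies. As a check, both (4.8) and the k-essence formula $c_s^2=E/(E+2XP_{XX})$ give $c_s^2=1/3$.

**Result 2.** *Consider an entropic dust cosmology that expands to $a\to\infty$. A regular and stable $F(R,Q)$, with a dynamical connection and $\dot F_R\neq0$, reproduces its background and linear perturbations if and only if the cosmology is (4.16) with $1<\delta<2$, $\delta\neq5/4$. The function (4.17) does so at every wavenumber.*

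For $H_\infty>0$ the universe approaches de Sitter space, and $dS/dA$ diverges at the limiting horizon area. If $dS/dA$ is finite at every finite area, then $H_\infty=0$. In that case the dynamical connection selects precisely Tsallis entropy, with $\Lambda=0$, over the range of areas traversed. The background is then the power-law dust solution of Brans–Dicke theory [27], with $\omega=(1-m)/m$. For example, $\delta=1.1$ gives

$$F=\frac{33\alpha}{35}\left(\frac{27Q}{8}\right)^{-1/10}\left(R-\frac74Q\right)\left[1-\frac{3}{175}\left(\frac RQ-\frac74\right)\right].$$

For $\delta\to1$, equation (4.17) tends to $\alpha(R-Q-6H_\infty^2)$, which by (2.1) is general relativity with a cosmological constant.

## 5 Conclusions

Myrzakulov $F(R,Q)$ gravity modifies the geometry of spacetime, while entropic cosmology modifies the thermodynamics of its horizon. Their correspondence had been obtained for the Tsallis background only, with growth and lensing proposed as discriminators.

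We showed that this distinction is not intrinsic. With a suitable covariant connection, the same linear model reproduces the expansion, growth and potentials of every entropic cosmology on all linear scales. It thereby supplies an action for the equations that [12] derived from Birkhoff's law. The remaining linear signatures are the modified friction $(3+\beta)H$ of gravitational waves and, for $x>1$, the free scalar wave. When the connection is dynamical, the correspondence becomes rigid. It selects Tsallis entropy up to a shift of $H^2$, and it fails for the Tsallis model (3.3) with $\Lambda\ne0$.

These results concern linear perturbations of flat FRW with perfect fluids. For $x>1$ the action is built for a given matter content, and it is stable only while $\beta>x-1$. For $x=1$ the background is a double root of the scalar equation, and we have not established its nonlinear behavior. Nonlinear collapse, screening in the Solar System and a confrontation with standard-siren data are natural subjects for further work.
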